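\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\dv}{div}

\title[Uniqueness for $n$-harmonic maps and their heat flow]{Uniqueness for the $n$-harmonic map heat flow and energy convexity with rough boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $n\ge3$ and let $N$ be any closed Riemannian manifold. We show that a weak solution of the $n$-harmonic map heat flow from a compact $n$-manifold into $N$ is determined by its $W^{1,n}$ initial data as long as its energy does not increase. The boundary values, if any, need only be continuous. This extends Freire's theorem from surfaces to all dimensions. We then extend the energy convexity theorem of Colding and Minicozzi to all dimensions, on Lipschitz domains and with arbitrary boundary values. In particular, the Dirichlet problem for $n$-harmonic maps has at most one solution of small energy.
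\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a compact Riemannian manifold of dimension $n\ge3$, with smooth and possibly empty boundary, and let $N$ be a closed Riemannian manifold. The $n$-energy of maps from $M$ to $N$ is the conformally invariant analogue of the Dirichlet energy on surfaces. This paper answers two uniqueness questions about it, one for its gradient flow and one for its Dirichlet problem.

For $n=2$ both answers are known. Freire \cite{Fr}, extending work of Rivi\`ere, proved uniqueness of weak flows with non-increasing energy. Rupflin \cite{Ru} weakened the energy condition, and L.~Wang \cite{WL} removed all regularity assumptions on the boundary data. Colding and Minicozzi \cite{CM} proved that the energy is strictly convex at harmonic maps of small energy; see also \cite{LL}, \cite{LP} and \cite{CLZ}. For $n\ge3$, Hungerb\"uhler \cite{Hu} constructed global weak flows on closed manifolds and proved uniqueness among flows with bounded gradient. Fardoun and Regbaoui \cite{FR} proved uniqueness for the Dirichlet problem among maps with small image. Neither result reaches the energy class, since finite energy does not bound the gradient and small energy does not confine the image. As far as we know, both questions were open even when $N$ is a sphere.

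Our starting point is the method of \cite{WL}. There the difference $w$ of two solutions is used as a test function, and the nonlinearity contributes only $\int|\nabla u|^2|w|^2$. This is absorbed by a scale-invariant interior estimate, combined with Hardy's inequality at the boundary and with the weight $t^{-1/2}$ at the initial time. For $n\ge3$ the good term carries a weight which may vanish, and what is needed has the form
\begin{equation}\label{goal}
\int|\nabla u|^n|w|^2\le\eps\int|\nabla u|^{n-2}|\nabla w|^2+\text{controlled terms}.
\end{equation}
We carry out this absorption three times. First, on long annuli, we compare a map with its own rotations. This leads to an interior continuity estimate for the time slices of a flow. Next, we compare two flows near the initial time. Finally, we prove (\ref{goal}) up to the boundary, with no extra terms, for $n$-harmonic maps of small energy. This last inequality comes from a Bochner formula for $\log|\nabla u|$ which has the right sign at the conformal exponent.

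Section 5 gives two examples. One has small energy and dense image. The other shows that (\ref{goal}) does not follow from the classical Hardy inequality.

The letters $c$ and $C$ denote positive constants which may change from line to line. We write $(v)_B$ for the mean of $v$ over a ball $B$, and $\lam B$ for the concentric ball with $\lam$ times the radius.

Embed $N$ isometrically in $\R^L$. Let $\Pi_y$ be the orthogonal projection onto $T_yN$, and let $A_y$ be the second fundamental form, extended to $\R^L$ by means of $\Pi_y$. Put
\begin{gather*}
E(u)=\frac1n\int|\nabla u|^n,\qquad S(\xi)=|\xi|^{n-2}\xi,\\
\Delta_nu=\dv S(\nabla u),\qquad Q(u)=|\nabla u|^{n-2}A_u(\nabla u,\nabla u).
\end{gather*}
A map $u\in W^{1,n}$ into $N$ is weakly $n$-harmonic if $\Delta_nu=Q(u)$ in distributions. Given $u_0\in W^{1,n}(M,N)$, the $n$-harmonic map heat flow is
\begin{equation}\label{flow}
u_t-\Delta_nu=-Q(u),\qquad u(0)=u_0,\qquad u(t)|_{\partial M}=u_0|_{\partial M}.
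\end{equation}
A weak solution is a distributional solution $u\in L^\infty([0,T],W^{1,n}(M,N))$ with $u_t\in L^2([0,T]\times M)$. We always take its representative in $C^0([0,T],L^2)$. For a.e.\ $t$, the equation can be tested with every map in $W^{1,n}_0\cap L^\infty$. We often use the elementary inequalities
\begin{equation}\label{mono}
\begin{split}
(S(\xi)-S(\xi'))\cdot(\xi-\xi')&\ge c(|\xi|+|\xi'|)^{n-2}|\xi-\xi'|^2,\\
|S(\xi)-S(\xi')|&\le C(|\xi|+|\xi'|)^{n-2}|\xi-\xi'|.
\end{split}
\end{equation}
The normal part of a chord of $N$ is at most a constant times its squared length \cite[Lemma 2.1]{WL}. Hence
\begin{equation}\label{normal}
|\la Q(u),y-u\ra|\le C|\nabla u|^n|y-u|^2\qquad\text{for }y\in N.
\end{equation}

Our first theorem concerns the flow.

\begin{thm}\label{thm1}
Let $u_0\in W^{1,n}(M,N)$ and, if $\partial M\ne\emptyset$, assume that the trace of $u_0$ is continuous. Let $u$ and $v$ be weak solutions of (\ref{flow}) on $[0,T]\times M$ such that $E(u(t))$ and $E(v(t))$ are non-increasing on $[0,T]$. Then $u=v$.
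\end{thm}

\begin{rem}
The proof uses only that $\limsup_{s\downarrow t}E(u(s))\le E(u(t))$ for each $t$, and the same for $v$. For $n=2$ some condition on the energy is known to be necessary \cite{BDV}. We do not know whether the continuity of the trace can be dropped, as it can for $n=2$ \cite{WL}.
\end{rem}

The second theorem has no condition on the trace.

\begin{thm}\label{thm2}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain. There are $\eps_0=\eps_0(\Omega,N)>0$ and $c=c(n)>0$ with the following property. If $u\in W^{1,n}(\Omega,N)$ is weakly $n$-harmonic and $E(u)\le\eps_0$, then every $v\in W^{1,n}(\Omega,N)$ with the same trace satisfies
\begin{equation}\label{convex}
c\int_\Omega(|\nabla u|+|\nabla v|)^{n-2}|\nabla u-\nabla v|^2\le E(v)-E(u).
\end{equation}
\end{thm}

\begin{rem}
Consequently, every map of energy at most $\eps_0$ shares its trace with exactly one weakly $n$-harmonic map of energy at most $\eps_0$, namely the minimizer. By scaling, one $\eps_0$ serves for all balls. Thus the harmonic replacement of \cite{CM} is well defined in every dimension.
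\end{rem}

\section{Interior continuity estimate for maps with $L^2$ tension}
Almost every time slice of a weak flow solves
\begin{equation}\label{tension}
\Delta_nu=Q(u)+\tau,\qquad\tau\in L^2.
\end{equation}
In this section $u\in W^{1,n}(B_1,N)$ solves (\ref{tension}) with respect to a metric $g$ on $B_1\subset\R^n$. Balls, gradients and norms are Euclidean. The later sections use only the following tool.

\begin{prop}\label{cont}
There are $\eps_1,C_1>0$, depending only on $n$ and $N$, such that the following holds. If $\norm{g-I}_{C^1}\le\eps_1$, $0<\mu\le\eps_1$, $\norm{\nabla u}_{L^n}\le\mu$ and $\norm{\tau}_{L^2}\le\mu^n$, then $u$ is continuous on $B_{1/2}$ and its oscillation there is at most $C_1\mu$.
\end{prop}

The continuity theorems of \cite{TW}, \cite{MPS} and \cite{MS1} assume a homogeneous target or more than finite energy (see the survey \cite{SS}), and an antisymmetric potential alone is not enough \cite{MS2,Sc}. So we give a proof. Working below the natural exponent follows \cite{IS,MPS,MS1}. The exponent $1+1/n$ and the reduction to atoms are modelled on \cite{FMS,WC}. Comparison with radial maps on annuli goes back to \cite{SU,DF}.

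Put $\beta=1+1/n$ and $\gamma=n/(2n-2)\in(1/2,1)$. For $q\in(n-1,n)$ let
\[
a_v(x,r)=\Big(r^{q-n}\int_{B_r(x)}|\nabla v|^q\Big)^{1/q},\qquad q'=\frac q{q-n+1}>n.
\]
Then $a_v(x,r)\le(s/r)a_v(x',s)$ whenever $B_r(x)\subset B_s(x')$. Let $\mathcal W$ be the dual of $W^{1,q'}_0(B_{1/2},\R^L)$. Since $q'>n$, the space $L^1(B_{1/2})$ embeds compactly in $\mathcal W$. The next lemma, proved in Appendix A, fixes $q$.

\begin{lem}\label{decay}
There are $q\in(n-1,n)$, $\theta\in(0,1/4)$ and $\delta_0>0$, depending only on $n$ and $L$, such that $a_v(0,\theta)\le\frac12\theta^\gamma$ whenever $v\in W^{1,q}(B_{1/2},\R^L)$, $\norm{\nabla v}_{L^q}\le2$ and $\norm{\Delta_nv}_{\mathcal W}\le\delta_0$. Here $\Delta_n$ is Euclidean.
\end{lem}

For $\lam>0$ put $v=u/\lam$ and $\rho=|\nabla v|$. For $g$ close to $I$, equation (\ref{tension}) reads
\begin{equation}\label{eq}
\dv X=\lam Y+f,
\end{equation}
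where $X=\sqrt{\det g}\,|\nabla v|_g^{n-2}g^{-1}\nabla v$, $Y=\rho^{n-2}A_u(\nabla v,\nabla v)$ and
\begin{equation}\label{err}
|X-S(\nabla v)|\le C|g-I|\rho^{n-1},\qquad|f|\le C\lam|g-I|\rho^n+C\lam^{1-n}|\tau|.
\end{equation}

Call $(g,u,\tau,\mu)$ \emph{$\eps$-small} if $\norm{g-I}_{C^1}$, $\norm{\nabla u}_{L^n}$ and $\mu>0$ are at most $\eps$, and $\norm\tau_{L^2}\le\eps\mu^{n-1}$. Put $\tilde a(x,r)=\max\{a_u(x,r),\mu r^\gamma\}$. Call a ball $B_r(x)\subset B_1$ \emph{slow} if
\[
\tilde a(x,\theta r)>\theta^\gamma\tilde a(x,r).
\]
Rescaling $B_r(x)$ to $B_1$ multiplies $\norm\tau_{L^2}$ by at most $r^{n/2}$. If we also replace $\mu$ by $\mu r^\gamma$, both notions are preserved. We will show that there are no slow balls when $\eps$ is small.

\begin{lem}\label{frame}
If $\eps$ is small enough, every slow ball satisfies
\[
\tilde a(x,r)^{n-1}\le C(n,N)\Big(\int_{B_r(x)}|\nabla u|^n\Big)^\beta.
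\]
\end{lem}
\begin{proof}
We may assume that the ball is $B_1$. Take $\lam=\tilde a(0,1)$ and $\mathcal E=\int_{B_1}|\nabla u|^n$. By \cite[Proposition 2.2]{WC}, for small $\eps$ there is an orthonormal frame $e_i\in W^{1,n}(B_{1/2})$ of $u^*TN$ with $\norm{\la\nabla e_i,e_j\ra}_{L^n}\le C\mathcal E^{2/n}$. The normal part of $\nabla e_i$ is bounded by $C|\nabla u|$, so $\norm{\nabla e_i}_{L^n}\le C\eps$.

Let $\psi^i=\la v-(v)_{B_{1/2}},e_i\ra$. The H\"older and Sobolev--Poincar\'e inequalities give $\norm{\nabla\psi^i-\la\nabla v,e_i\ra}_{L^q}\le C\eps$. By (\ref{mono}) and (\ref{err}), $S(\nabla\psi)^i-\la X,e_i\ra$ has norm at most $C\eps$ in $L^{q/(n-1)}$. Since $X$ is tangent and $Q(u)$ is normal,
\[
\norm{\dv\la X,e_i\ra}_{L^1}\le\norm{\la X,\nabla e_i\ra}_{L^1}+C\eps\le C\lam^{1-n}\mathcal E^\beta+C\eps.
\]
If $\lam^{1-n}\mathcal E^\beta$ and $\eps$ were both small, Lemma \ref{decay} would apply to $\psi$. It would give $a_v(0,\theta)\le\frac12\theta^\gamma+C\eps\le\theta^\gamma$, and $B_1$ would not be slow.
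\end{proof}

Now consider a sequence of solutions $(g_k,u_k,\tau_k)$ on $B_1$, together with numbers $\lam_k>0$ and absolutely continuous measures $\nu_k$ on $B_1$. Write $v_k=u_k/\lam_k$ and $a_k=a_{v_k}$. Call the sequence \emph{$K$-admissible} if $\lam_k$, $\norm{g_k-I}_{C^1}$ and $\lam_k^{1-n}\norm{\tau_k}_{L^2}$ tend to zero, $a_k(0,1)$ and $\nu_k(B_1)$ are bounded, and
\begin{equation}\label{H}
a_k(x,r)\le K(r/s)^\gamma\big(a_k(x,s)+s^\gamma\big)+K\nu_k(B_s(x))^{\beta/(n-1)}
\end{equation}
whenever $r\le s$ and $B_s(x)\subset B_1$. By (\ref{H}), $a_k(x,r)$ is uniformly bounded for $|x|,r\le1/2$. Rescaling any sequence of such balls to $B_1$ therefore preserves $K$-admissibility.

In the next four lemmas the sequence is $K$-admissible, and we often omit $k$. The letter $C_0$ denotes constants which depend only on $n$, $N$ and $K$. Other constants may depend on the sequence and on fixed parameters, but not on $k$. We first find a set outside which an interior estimate holds. There are two settings:
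\begin{enumerate}
\item[(i)] $U=B_{3/4}$ and $R(x)=1/8$;
\item[(ii)] $U=\{r_k/32<|x|<1/2\}$ and $R(x)=|x|/2$, where $0<r_k\to0$.
\end{enumerate}

\begin{lem}\label{cut}
In either setting, for all large $\Lambda$ and all $k$, there are disjoint balls $B^i=B_{s_i}(x_i)$ with $x_i\in U$ and $\sigma_i=s_i/R(x_i)\le1/10$, and a function $\zeta\in W^{1,1}(B_1,[0,1])$, with the following properties. Put $\Xi=\sum_is_i^{-1}1_{10B^i}$ and $\Sigma=\sum_i\nu_k(B^i)^\beta$.
\begin{enumerate}
\item[(a)] $a_k(x_i,10s_i)^{n-1}+(\Lambda^2\sigma_i)^{(n-1)/2}\le C_0\nu_k(B^i)^\beta$. Hence $\int\Xi\rho^{n-1}\le C_0\Sigma$.
\item[(b)] $\zeta=1$ outside $\bigcup10B^i$ and $|\nabla\zeta|\le\Xi$. Equation (\ref{eq}) can be tested with $\zeta\psi$ for every $\psi\in W^{1,n}_0\cap L^\infty$.
\item[(c)] $|v(x)-(v)_{B_{R(x)}(x)}|\le C_0\Lambda$ for a.e.\ $x\in U$ with $\zeta(x)>0$.
\item[(d)] For large $k$, the integral of $\zeta\rho^n$ is at most $C$ over $B_{1/2}$ in setting (i), and over each $B_{2r}\setminus B_r$ with $r_k/16\le r\le1/6$ in setting (ii).
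\end{enumerate}
\end{lem}
\begin{proof}
We have $a(x,R(x))\le C_*$ on $U$, uniformly in $k$. Call $x\in U$ bad if $a(x,r)\ge\Lambda(r/R)^{1/2}$ for some $r\le R=R(x)$, and let $r$ be the largest such radius. Since $a(x,r)\le C_*R/r$, we have $(r/R)^{3/2}\le C_*/\Lambda$. Fix $D\ge1$ with $4KD^{1/2-\gamma}\le1$ and put $s=Dr$. For large $\Lambda$ we have $10s\le R$. Both $a(x,s)$ and $s^\gamma$ are at most $\Lambda(s/R)^{1/2}$, so (\ref{H}) gives
\[
\Lambda(r/R)^{1/2}\le2K\nu_k(B_s(x))^{\beta/(n-1)}.
\]
Also $a(x,10s)\le\Lambda(10s/R)^{1/2}$. By Vitali's lemma we can choose disjoint balls $B^i$ among the $B_s(x)$ so that the $5B^i$ cover the bad points. This and H\"older's inequality give (a).

Take smooth $0\le\phi_i\le1$, supported in $10B^i$ and equal to $1$ on $5B^i$, with $|\nabla\phi_i|\le1/s_i$. Let $\zeta=\prod_i(1-\phi_i)$. The finite partial products agree with $\zeta$ outside sets whose measure tends to zero. Their gradients are bounded by $\Xi$, and $\Xi(1+\rho^{n-1})\in L^1$ by (a). Dominated convergence gives (b).

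If $x\in U$ and $\zeta(x)>0$, then $x$ is not bad. Summing Poincar\'e's inequality over dyadic radii gives (c) at Lebesgue points.

For (d), take a standard cut-off $\eta$, supported in $U$, for the ball or annulus in question. By (c) and Poincar\'e's inequality, there is $p\in\R^L$ with $|v-p|\le C$ wherever $\eta\zeta>0$. Testing with $\eta\zeta(v-p)$ gives
\[
\int\eta\zeta\rho^n\le C\int(|\nabla\eta|+\Xi)\rho^{n-1}+C\lam\int\eta\zeta\rho^n+o(1).
\]
The first integral on the right is bounded, and $\lam\to0$.
\end{proof}

After passing to a subsequence, we assume that $\nu_k\rightharpoonup\nu$ as measures on $B_1$, and that $S(\nabla v_k)\rightharpoonup X_\infty$ in $L^{q/(n-1)}$.

\begin{lem}\label{atoms}
We have $\dv S(\nabla v_k)\to\dv X_\infty$ strongly in $\mathcal W$. On $B_{1/2}$,
\[
\dv X_\infty=\sum_zc_z\delta_z,\qquad|c_z|\le C_0\nu(\{z\})^\beta,
\]
where $z$ runs over the atoms of $\nu$.
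\end{lem}
\begin{proof}
Use setting (i). By (a), $10s_i\le\delta_\Lambda$, where $\delta_\Lambda$ is independent of $k$ and tends to $0$ as $\Lambda\to\infty$. Hence
\[
\int(1-\zeta)\rho^q\le\delta_\Lambda^{n-q}\sum_ia(x_i,10s_i)^q\le\delta_\Lambda^{n-q}(C_0\Sigma)^{q/(n-1)}.
\]
So $S(\nabla v)-\zeta X$ tends to zero in $L^{q/(n-1)}$ when $k\to\infty$ and then $\Lambda\to\infty$. By (b) and (d), $\dv(\zeta X)=X\cdot\nabla\zeta+o(1)$ in $L^1(B_{1/2})$. This is bounded in $L^1$, hence precompact in $\mathcal W$. The first claim follows.

For $\psi\in C_c^\infty(B_{1/2})$, property (a) gives
\[
\int|X||\nabla\zeta||\psi|\le C_0\sum_i\nu_k(B^i)^\beta\sup_{10B^i}|\psi|
\le C_0\int\nu_k(B_{\delta_\Lambda}(y))^{\beta-1}\sup_{B_{2\delta_\Lambda}(y)}|\psi|\,d\nu_k(y).
\]
The upper limit in $k$ is at most the same expression with $\nu(B_{2\delta_\Lambda}(y))$ and $d\nu$. Letting $\Lambda\to\infty$, we obtain $|\int X_\infty\cdot\nabla\psi|\le C_0\sum_z\nu(\{z\})^\beta|\psi(z)|$.
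\end{proof}

Fix a radially non-increasing $\eta\in C_c^\infty(B_{1/4})$ with $\eta=1$ on $B_{1/8}$, and define the flux
\[
\Phi_k(r)=\int S(\nabla v_k)\cdot\nabla[\eta(x/r)]\,dx\in\R^L.
\]
The next lemma says that little flux is lost across an annulus, however long it is.

\begin{lem}\label{neck}
If $g_k(0)=I$ and $0<r_k\to0$, then
\[
|\Phi_k(1)|\le|\Phi_k(r_k)|+C_0\nu_k(B_1\setminus B_{r_k/100})^\beta+o(1).
\]
\end{lem}
\begin{proof}
Use setting (ii), so that $\Sigma\le\nu_k(B_1\setminus B_{r_k/100})^\beta$. Write $x=e^t\omega$ with $\omega\in\Sp=S^{n-1}$, and use the product metric. By conformal invariance, (\ref{eq}) keeps its form once $X,Y,f,\rho,\Xi$ are multiplied by the appropriate powers of $|x|$. Note that $|g-I|\le o(1)e^t$. Let $t_-=\log(r_k/8)$ and $t_+=\log(1/4)$. All integrals in $t$ are over subsets of $[t_--1/4,t_++1/4]$. Put
\[
\mathcal E(t)=\int_\Sp\zeta\rho^n,\qquad b(t)=\int_\Sp(1-\zeta)\rho,\qquad P(t)=\int_\Sp\zeta X\cdot\partial_t .
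\]

\emph{Step 1: reduction.} The integrals of $\mathcal E$ and of $\int_\Sp\rho^{n-1}$ over unit intervals are bounded. Hence $\int e^t\mathcal E\,dt\le C$ and $\iint\zeta|f|=o(1)$. On the cylinder, $10B^i$ has diameter at most $C_0\sigma_i$ and contributes at most $C_0/\sigma_i$ to $\Xi$. Since $n-2\ge(n-1)/2$, property (a) gives $\sum\sigma_i^{n-2}\le C_0\Lambda^{1-n}\Sigma$. Thus we can fix $\Lambda$ so that
\begin{equation}\label{facts}
\int_\Sp\zeta\ge\tfrac12|\Sp|,\qquad\int b\,dt\le C,\qquad\int\Big(\int_\Sp\Xi\Big)\Big(\int_\Sp\rho^{n-1}\Big)dt\le C.
\end{equation}
Let a prime denote evaluation at a second point $(t,\omega')$ of the same slice. By (c),
\begin{equation}\label{osc}
|v-v'|\le C\quad\text{wherever }\zeta\zeta'>0.
\end{equation}

By (b), $P$ is absolutely continuous, and
\begin{equation}\label{ode}
\frac{dP}{dt}=\lam\int_\Sp\zeta Y+\int_\Sp(X\cdot\nabla\zeta+\zeta f).
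\end{equation}
The last term has $L^1$ norm at most $C_0\Sigma+o(1)$. So $P$ varies by at most $C_0\Sigma+o(1)$ on a unit interval. Moreover, $-\Phi_k(r)$ is an average of $\int_\Sp S(\nabla v)\cdot\partial_t$ over $[\log(r/8),\log(r/4)]$ with bounded density, and $1-\zeta\le\Xi$. Hence $-\Phi_k(1)$ and $-\Phi_k(r_k)$ are within $C_0\Sigma+o(1)$ of $P(t_+)$ and $P(t_-)$ respectively. In particular $|P(t_+)|\le C$.

Fix $\delta>0$. If $|P(t_+)|>|P(t_-)|+\delta$, there is an interval $J\subset[t_-,t_+]$ on which $|P|$ runs from $|P(t_-)|+\delta$ to $|P(t_+)|$ and stays between these values. Thus $\delta\le|P|\le C$ on $J$. Since $\delta$ is arbitrary and $\lam\to0$, by (\ref{ode}) it suffices to prove
\begin{equation}\label{want}
\int_J\Big|\Big\la P,\int_\Sp\zeta Y\Big\ra\Big|\,dt\le C.
\end{equation}

\emph{Step 2: a Hardy type inequality on each slice.} For $O\in O(n)$, let the superscript $O$ denote pull-back by $(t,\omega)\mapsto(t,O\omega)$. Using Haar probability measure, define
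\begin{align*}
G(t)&=\int_{O(n)}\int_\Sp\zeta\zeta^O(\rho+\rho^O)^{n-2}|\nabla v-\nabla v^O|^2,\\
H(t)&=\int_\Sp\int_\Sp\zeta\zeta'\rho^n|v-v'|^2 .
\end{align*}
We claim that for large $k$ and a.e.\ $t\in J$,
\begin{equation}\label{slice}
H\le C(G+b),\qquad\Big|\Big\la P,\int_\Sp\zeta Y\Big\ra\Big|\le C(G+b+e^t).
\end{equation}

Let a bar denote the mean over the slice with weight $\zeta$. Put $\xi=\overline{\partial_tv}$ and $D=|\nabla v-dt\otimes\xi|$. Fix $\omega$, and average $\nabla v^O(\omega)$ over $O$ with weight $\zeta^O$ or $\zeta^O(\rho^O)^{n-2}$. The spherical part of the average is invariant under the stabilizer of $\omega$, so it vanishes. The $dt$ part is independent of $\omega$, and equals $\xi$ for the first weight. Jensen's inequality and the minimizing property of the mean $\xi$ give
\begin{equation}\label{jensen}
\overline{D^n}\le CG,\qquad\overline{\rho^{n-2}}\;\overline{D^2}\le CG.
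\end{equation}
Write $\rho^n=S(\nabla v)\cdot(dt\otimes\xi)+S(\nabla v)\cdot(\nabla v-dt\otimes\xi)$. Since $|\xi|\le C\mathcal E^{1/n}$, we get
\[
\mathcal E\le C\big(|P|+o(1)\mathcal E^{(n-1)/n}\big)\mathcal E^{1/n}+C\mathcal E^{(n-1)/n}G^{1/n}.
\]
So $\mathcal E\le C(1+G)$. If $G\ge1$, then (\ref{slice}) follows from this and (\ref{osc}).

Suppose that $G<1$. Then $\mathcal E$ and $|\xi|$ are bounded. Since $\delta^2\le|P|^2\le C\,\overline{\rho^{n-2}}\,\mathcal E$, (\ref{jensen}) gives $\overline{D^2}+\overline{D^n}\le CG$. The deviation of $v$ from its unweighted spherical mean is at most $C\mathcal I(|\nabla_\omega v|)$. Here the operator $\mathcal I$ has kernel $|\omega-\omega'|^{2-n}$ and is bounded on $L^1(\Sp)$ and $L^2(\Sp)$. Also $|\nabla_\omega v|\le\zeta D+(1-\zeta)\rho$. Put $F_1=\mathcal I(\zeta D)$ and $F_2=\mathcal I((1-\zeta)\rho)$. By (\ref{osc}),
\[
|v-v'|^2\le C(F_1+F_1')^2+C(F_2+F_2')\quad\text{wherever }\zeta\zeta'>0.
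\]
Therefore
\[
V:=\int_\Sp\int_\Sp\zeta\zeta'|v-v'|^2\le C(G+b).
\]
As $\rho^n\le C(1+D^n)$, we get $H\le C(V+G)$. This is the first half of (\ref{slice}).

For the second half, put $W=\rho^{n-2}\partial_tv$ and $\Pi=\Pi_u$. From $\Pi W=W$, $\Pi Y=0$ and the symmetry of $\overline\Pi$ we obtain
\[
\la\overline W,\overline Y\ra=\big\la\overline{(\Pi-\overline\Pi)(W-W_0)},\overline Y\big\ra-\big\la\overline W,\overline{(\Pi-\overline\Pi)(Y-Y_0)}\big\ra
\]
for any constant vectors $W_0,Y_0$. Choose $W_0=|\xi|^{n-2}\xi$ and $Y_0=|\xi|^{n-2}\overline{A_u}(\xi,\xi)$. Then
\[
|W-W_0|+|Y-Y_0|\le C\big(D+D^n+|A_u-\overline{A_u}|\big).
\]
The means of $|\Pi-\overline\Pi|^2$ and $|A_u-\overline{A_u}|^2$ are at most $CV$, and $\Pi,\overline W,\overline Y$ are bounded. Hence $|\la\overline W,\overline Y\ra|\le C(G+b)$. Since $|P-\overline W\int_\Sp\zeta|\le Ce^t$, this proves (\ref{slice}).

\emph{Step 3: comparison with the rotated maps.} Let $0\le\chi(t)\le1$ equal $1$ on $J$, vanish outside its $1/4$-neighborhood, and have slope at most $4$. Subtract from (\ref{eq}) its pull-back by $O$, and test with $\chi\zeta\zeta^O(v-v^O)$. By (a) and (\ref{facts}),
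\[
\int_{O(n)}\iint(\Xi+\Xi^O)(\rho+\rho^O)^{n-1}\le C.
\]
As in (b), this justifies the test for a.e.\ $O$. Now average over $O$. By (\ref{osc}) and the last bound, the terms in which the derivative falls on $\chi\zeta\zeta^O$ are bounded. The terms coming from (\ref{err}) are at most $C\int e^t\mathcal E\,dt+o(1)$. By (\ref{normal}),
\[
\lam|\la Y,v-v^O\ra|\le C\lam^2\rho^n|v-v^O|^2,
\]
and likewise for $Y^O$. Outside $J$ we use $H\le C\mathcal E$. Thus (\ref{mono}) and (\ref{slice}) give
\[
\int_JG\,dt\le C+C\lam^2\int_JH\,dt\le C+C\lam^2\int_JG\,dt.
\]
The integral is finite because $v\in W^{1,n}$. So $\int_JG\,dt\le C$ for large $k$, and (\ref{want}) follows from (\ref{slice}).
\end{proof}

\begin{lem}\label{zero}
All the coefficients $c_z$ in Lemma \ref{atoms} vanish.
\end{lem}
\begin{proof}
Let $\Theta\in[0,C_0]$ be the least constant such that $|c_z|\le\Theta\nu(\{z\})^\beta$ for all limits of $K$-admissible sequences and all atoms $z\in B_{1/2}$. Take such an atom, of mass $m$, and let $0<\sigma<\kappa<1/4$. After rescaling about $z$, we may assume that $z=0$ and $\nu_k(B_1)\le(1+\sigma)m$.

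Let $B_{\varrho_k}(y_k)$ have the least radius among balls with center in $\overline B_{1/4}$ and $\nu_k$-measure at least $(1-\kappa)m$. Then $0<\varrho_k\to0$ and $y_k\to0$. Put $r_k=300\varrho_k$. The maps $u_k(y_k+\frac12r_kx)$ form a $K$-admissible sequence. Along a subsequence its measures converge to some $\nu'$ of mass at most $(1+\sigma)m$. By the choice of $\varrho_k$, each atom of $\nu'$ has mass at most $(1-\kappa)m$.

We apply Lemma \ref{neck} to the maps $u_k(y_k+\frac12g_k(y_k)^{-1/2}x)$, whose rescaled metrics equal $I$ at the origin. The matrices $g_k(y_k)$ tend to $I$. Comparing ellipsoids with balls shows that this sequence is $K'$-admissible for some $K'=K'(n,K)$. For the same reason, the matrices do not affect the limits of the fluxes. Hence
\begin{align*}
\lim|\Phi_k(1)|&\ge|c_z|-\Theta(\sigma m)^\beta,\\
\lim|\Phi_k(r_k)|&\le\Theta\sum_y\nu'(\{y\})^\beta\le\Theta(1-\kappa)^{\beta-1}(1+\sigma)m^\beta .
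\end{align*}
The annulus in Lemma \ref{neck} corresponds to a set disjoint from $B_{\varrho_k}(y_k)$, so its measure is at most $(\kappa+\sigma)m$. Let $\sigma\to0$ in the resulting inequality, divide by $m^\beta$, and take the supremum over all atoms and sequences. We find
\[
\Theta\le\Theta(1-\kappa)^{\beta-1}+C_0\kappa^\beta.
\]
Since $\beta>1$, dividing by $\kappa$ and letting $\kappa\to0$ gives $\Theta=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cont}]
Suppose that there are $\eps_k$-small solutions with slow balls, where $\eps_k\to0$. By Lemma \ref{frame}, the ratio $\tilde a(x,r)^{n-1}/(\int_{B_r(x)}|\nabla u_k|^n)^\beta$ has a finite positive supremum over the slow balls of $u_k$. Choose a slow ball attaining at least half of it, and rescale this ball to $B_1$. Put
\[
\lam_k=\tilde a(0,1),\qquad\nu_k=\frac{2|\nabla u_k|^n\,dx}{\int_{B_1}|\nabla u_k|^n}.
\]
Then every slow ball $B_s(x)\subset B_1$ satisfies $\tilde a(x,s)\le\lam_k\nu_k(B_s(x))^{\beta/(n-1)}$. So every ball in $B_1$, slow or not, satisfies
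\[
\tilde a(x,\theta s)\le\theta^\gamma\tilde a(x,s)+\theta^{-1}\lam_k\nu_k(B_s(x))^{\beta/(n-1)}.
\]
Iterating, and using $\mu_k\le\lam_k\le C\eps_k$, we see that the sequence is $2\theta^{-2}$-admissible. By Lemmas \ref{atoms} and \ref{zero}, $\dv S(\nabla v_k)\to0$ in $\mathcal W$ along a subsequence. Since $a_k(0,1)\le1$, Lemma \ref{decay} shows that $B_1$ is not slow for large $k$. This is a contradiction.

Hence, for some $\eps_1>0$, no $\eps_1$-small solution has a slow ball. Under the hypotheses of the proposition, iteration then gives $a_u(x,r)\le C\mu r^\gamma$ for $|x|\le3/4$ and $r\le1/4$. Morrey's lemma completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}}
In \cite{WL} the nonlinear term is controlled by a pointwise gradient bound. We use an oscillation bound at the parabolic scale $t^{1/n}$ instead, together with a weight in the spirit of J\"ager and Kaul \cite{JK}. In this way no gradient regularity for degenerate parabolic systems is needed. In the two lemmas below, $u$ is as in Theorem \ref{thm1}.

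\begin{lem}\label{slices}
For every $\delta>0$ there are $T'>0$ and a measurable function $r(t)>0$ with $\int_0^{T'}r(t)^{-n}dt<\infty$ such that, for a.e.\ $t<T'$, the following holds. On every ball of radius $r(t)$ in $M$, the oscillation of $u(t)$ is at most $\delta$ and the integral of $|\nabla u(t)|^n$ is at most $1$.
\end{lem}
\begin{proof}
As $t\to0$, $u(t)\rightharpoonup u_0$ in $W^{1,n}$. Since $E(u(t))\le E(u_0)$, the convergence is strong. Fix $\mu\le\min\{\eps_1,1\}$. For small $r_0$ and $T'$, on every ball of radius $10r_0$ we have $\norm{\nabla u(t)}_{L^n}\le\mu/2$ for $t<T'$, and the trace of $u_0$ oscillates by at most $\mu$. Define
\[
r(t)^{-n}=r_0^{-n}+4\mu^{-2n}\norm{u_t(t)}_{L^2}^2 .
\]
Let $x$ be an interior point at distance $d$ from $\partial M$, and let $s=\min\{r(t),d\}$. If $r_0$ is small, Proposition \ref{cont} applies in rescaled normal coordinates on $B_s(x)$. So $u(t)$ oscillates by at most $C_1\mu$ on $B_{s/2}(x)$.

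If $d<r(t)$, let $x^*$ be the nearest boundary point. The Poincar\'e and trace inequalities on a half ball of radius $3d$ about $x^*$ show that the mean of $u(t)$ over $B_{d/2}(x)$ is within $C\mu$ of $u_0(x^*)$. Thus $|u(t,x)-u_0(x^*)|\le C\mu$. Together these bounds show that $u(t)$ oscillates by at most $C\mu$ on every ball of radius $r(t)$, where $C=C(M,N)$. Take $\mu\le\delta/C$.
\end{proof}

The radius $r(t)$ may be very small at some times. De Giorgi's iteration removes this defect.

\begin{lem}\label{approx}
For every $\delta>0$ there are $T'>0$ and a locally Lipschitz map $\hat u:(0,T']\times M\to\R^L$ such that, almost everywhere,
\begin{equation}\label{interior}
|u-\hat u|+t^{1/n}|\nabla\hat u|+t|\hat u_t|\le\delta.
\end{equation}
\end{lem}
\begin{proof}
It suffices to prove (\ref{interior}) for small $\delta$, with $C(M)\delta$ on the right. Take $r(t)$ from Lemma \ref{slices}. Let $s$ be so small that $\int_0^{2s}r^{-n}dt<1/4$. Then there is $t_0\in(s/4,s/2)$ at which Lemma \ref{slices} holds and $r(t_0)\ge s^{1/n}$. A partition of unity at scale $s^{1/n}$ gives a smooth map $p_s:M\to\R^L$ with
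\[
|u(t_0)-p_s|\le\delta,\qquad|\nabla p_s|\le\Gamma:=C(M)\delta s^{-1/n}.
\]
We claim that, for small $s$,
\begin{equation}\label{claim}
|u-p_s|\le3\delta\quad\text{a.e. on }[t_0,2s]\times M.
\end{equation}
Given this, we put $\hat u(s)=p_s$ for small dyadic $s$ and interpolate linearly in time, which proves the lemma.

In the proof of (\ref{claim}), constants may depend on $\delta$ but not on $s$. Let $y=u-p_s$, $f=|y|$ and $\rho=|\nabla u|$. For $k\in[2\delta,3\delta]$ let $\phi=(f-k)_+$. This function vanishes at time $t_0$ and on $\partial M$. Since $f$ is bounded, Young's inequality gives
\begin{align*}
S(\nabla u)\cdot\nabla(\phi^ny)&\ge\phi^n(\rho^n-\rho^{n-1}\Gamma)+n\phi^{n-1}f\rho^{n-2}\big(|\nabla f|^2-\Gamma|\nabla f|\big)\\
&\ge\tfrac34\phi^n\rho^n-Cs^{-1}1_{\{f>k\}}.
\end{align*}
Also $\la u_t,\phi^ny\ra=\partial_t\Psi(f)$, where $\Psi(f)=\int_0^f\sigma(\sigma-k)_+^nd\sigma$ is comparable to $\phi^{n+1}$.

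If $\delta$ is small, then $|\la Q(u),\phi^ny\ra|\le\frac14\phi^n\rho^n$ where $f\le8\delta$. To treat the set $\{f(t)>8\delta\}$, put $\tilde r=\min\{r(t),s^{1/n}\}$ and take a maximal $\tilde r$-separated subset of it. On a ball of radius $\tilde r$, $y$ oscillates by at most $4\delta$. So $\phi\ge\delta$ on the disjoint balls of radius $\tilde r/2$ about the chosen points, and the number of these points is at most $C\tilde r^{-n}\int_M\Psi(f)$. By Lemma \ref{slices}, the same quantity bounds $\int_{\{f>8\delta\}}\rho^n$. Testing (\ref{flow}) with $\phi^ny$ therefore gives
\[
\frac d{dt}\int_M\Psi(f)+\frac12\int_M\phi^n\rho^n\le C\tilde r^{-n}\int_M\Psi(f)+Cs^{-1}|\{f(t)>k\}|.
\]

Let $\alpha(k)=s^{-2}|\{f>k\}\cap([t_0,2s]\times M)|$. We have $\int_{t_0}^{2s}\tilde r^{-n}dt\le3$ and $|\nabla\phi^2|\le2\phi(\rho+\Gamma)$. By Gronwall's inequality,
\[
\sup_{t_0\le t\le2s}\int_M\phi^{n+1}+\int_{t_0}^{2s}\norm{\phi^2}_{W^{1,n}}^n\,dt\le Cs\,\alpha(k).
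\]
Apply the Gagliardo--Nirenberg inequality $\int h^{n+p}\le C\norm h_{W^{1,n}}^n\int h^p$ with $h=\phi^2$ and $p=(n+1)/2$. Integration in time yields
\[
(k'-k)^{3n+1}\alpha(k')\le C\alpha(k)^2\qquad(2\delta\le k<k'\le3\delta).
\]
Iteration over the levels $3\delta-2^{-j}\delta$ shows that $\alpha(3\delta)=0$ if $\alpha(2\delta)$ is below a constant independent of $s$. Finally, $|u(t)-u(t_0)|>\delta$ where $f>2\delta$, so
\[
\alpha(2\delta)\le4\delta^{-2}\int_0^{2s}\norm{u_t}_{L^2}^2\,dt.
\]
This tends to zero with $s$, and (\ref{claim}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\delta\le1/2$, and take $\hat u$ and $\hat v$ from Lemma \ref{approx} on a common interval $(0,T']$. Constants now depend only on $n$ and $N$. Put $w=u-v$, $\varrho=|\nabla u|+|\nabla v|$ and
\[
\Psi=1+\delta^{-1/2}\big(|u-\hat u|^2+|v-\hat v|^2\big).
\]
Then $1\le\Psi\le2$ and $|\nabla\Psi|\le C\delta^{1/2}(\varrho+\delta t^{-1/n})$. Define
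\[
I=\int_M\Psi|w|^2,\qquad D=\int_M\varrho^{n-2}|\nabla w|^2,\qquad H=\int_M\varrho^n|w|^2.
\]
The function $I$ is locally absolutely continuous on $(0,T']$, and
\[
\tfrac12I'=\int_M\Psi\la w,w_t\ra+\delta^{-1/2}\int_M|w|^2\big(\la u-\hat u,u_t-\hat u_t\ra+\la v-\hat v,v_t-\hat v_t\ra\big).
\]
Test the difference of the two equations with $\Psi w$. By (\ref{mono}), (\ref{normal}) and Young's inequality,
\begin{align*}
\int_M\Psi\la w,w_t\ra&\le-2cD+CH+C\int_M\varrho^{n-2}|\nabla w||w||\nabla\Psi|\\
&\le-cD+CH+C\delta^nt^{-1}I.
\end{align*}
Next, test the equation for $u$ with $|w|^2(u-\hat u)$. For small $\delta$, (\ref{interior}) gives
\begin{align*}
\int_M|w|^2\la u-\hat u,u_t\ra&\le\int_M|w|^2\big((C\delta-1)|\nabla u|^n+|\nabla u|^{n-1}|\nabla\hat u|\big)+2\delta\sqrt{DH}\\
&\le-\frac12\int_M|\nabla u|^n|w|^2+C\delta^nt^{-1}I+2\delta\sqrt{DH}.
\end{align*}
This is the parabolic form of (\ref{goal}), and the same holds for $v$. The terms containing $\hat u_t$ and $\hat v_t$ contribute at most $2\delta^{3/2}t^{-1}I$. Altogether,
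\[
\tfrac12I'\le-cD+(C-c\delta^{-1/2})H+4\delta^{1/2}\sqrt{DH}+C\delta t^{-1}I.
\]
For small $\delta$ we obtain $I'\le I/(2t)$, so $t^{-1/2}I$ is non-increasing. On the other hand, $w(0)=0$ gives $I(t)\le2t\int_0^t\norm{w_t}_{L^2}^2$. Thus $t^{-1/2}I\to0$ as $t\to0$, and $u=v$ on $[0,T']$.

By continuity in $L^2$, there is a largest $t^*$ such that $u=v$ on $[0,t^*]$. If $t^*<T$, the hypotheses hold again with initial data $u(t^*)$, and the argument above contradicts maximality. Hence $t^*=T$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}
Write $d(x)=\operatorname{dist}(x,\partial\Omega)$. We use two known facts. A continuous weakly $n$-harmonic map is $C^{1,\alpha}_{loc}$ \cite{HL,FR}. There is $\eps(n,N)>0$ such that a $C^1$ $n$-harmonic map on $B_r$ with energy at most $\eps$ satisfies $\sup_{B_{r/2}}|\nabla u|^n\le Cr^{-n}\int_{B_r}|\nabla u|^n$ \cite[Theorem 2.1]{DF}. Together with Proposition \ref{cont}, they show that for small $\eps_0$ the map $u$ in Theorem \ref{thm2} is $C^{1,\alpha}_{loc}$ and
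\begin{equation}\label{grad}
\rho:=|\nabla u|\le\kappa/d,\qquad\kappa=C\eps_0^{1/n}.
\end{equation}

On the open set $\{\rho>0\}$ the equation is nondegenerate, so $u$ is smooth there. On this set define
\[
\ell=\log\rho,\qquad T_{ij}=\rho^{-2}\la u_i,u_j\ra,\qquad b=I+(n-2)T,\qquad J=(n-2)(I-T).
\]
The matrix $T$ is nonnegative and has trace one. Hence $I\le b\le(n-1)I$ and $0\le J\le(n-2)I$. Let
\[
\mathcal Lh=\rho^{2-n}\dv(\rho^{n-2}b\nabla h).
\]
The point of the next lemma is that the Bochner formula controls exactly those components of $\nabla\ell$ which occur in the first order part of $\mathcal L$. Related refined Kato inequalities appear in \cite{AFM} for functions and in \cite{MM} for maps.

\begin{lem}\label{bochner}
On $\{\rho>0\}$ we have
\[
\mathcal Lh=b_{ij}h_{ij}+2J(\nabla\ell,\nabla h),\qquad\mathcal L\ell\ge J(\nabla\ell,\nabla\ell)-C(n,N)\rho^2.
\]
\end{lem}
\begin{proof}
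Let $D$ be the connection on $u^*TN$, and put $u_{ij}=D_iu_j$ and $Z=\ell_ku_k$. We sum over repeated indices. The equation is $D_i(\rho^{n-2}u_i)=0$. Thus
\begin{equation}\label{ids}
u_{ii}=-(n-2)Z,\qquad\la u_{ij},u_j\ra=\rho^2\ell_i,\qquad|Z|^2=\rho^2T(\nabla\ell,\nabla\ell).
\end{equation}
The equation also gives
\[
\partial_i(\rho^{n-2}T_{ij})=\rho^{n-2}\la u_i,D_i(\rho^{-2}u_j)\ra=\rho^{n-2}(\ell_j-2T_{ij}\ell_i).
\]
Hence $\partial_i(\rho^{n-2}b_{ij})=2\rho^{n-2}J_{ij}\ell_i$, which is the first formula.

Next, $D_j(\rho^{n-2}u_i)=\rho^{n-2}(u_{ij}+(n-2)\ell_ju_i)$, and its product with $u_j$ is $\rho^nb_{ij}\ell_j$. By the equation, $D_iD_j(\rho^{n-2}u_i)$ is a curvature term of size at most $C\rho^{n+1}$. So
\[
\dv(\rho^nb\nabla\ell)\ge\rho^{n-2}\Big(\sum_{i,j}|u_{ij}|^2+(n-2)\rho^2|\nabla\ell|^2\Big)-C\rho^{n+2}.
\]
Equivalently,
\begin{equation}\label{b2}
\mathcal L\ell\ge\rho^{-2}\sum_{i,j}|u_{ij}|^2+(n-2)|\nabla\ell|^2-2b(\nabla\ell,\nabla\ell)-C\rho^2.
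\end{equation}
Finally, consider the Hessian of $u$ for the conformal metric $\rho^2dx^2$. By (\ref{ids}),
\[
0\le\sum_{i,j}|u_{ij}-\ell_iu_j-\ell_ju_i+\delta_{ij}Z|^2=\sum_{i,j}|u_{ij}|^2-2\rho^2|\nabla\ell|^2-(n-2)|Z|^2.
\]
Inserting this in (\ref{b2}) gives the second formula.
\end{proof}

We also need a substitute for $\log d$. It is built from cone barriers of the kind introduced by Miller \cite{Mi}.

\begin{lem}\label{barrier}
There are $m\in C^\infty(\Omega)$ and $c_1,C>0$, depending only on $\Omega$, such that
\[
|m-\log d|\le C,\qquad|\nabla m|\le C/d,\qquad b_{ij}m_{ij}\le-c_1/d^2
\]
for every symmetric matrix $b$ with $I\le b\le(n-1)I$.
\end{lem}
\begin{proof}
By the uniform exterior cone condition, there are $h>0$, $\sigma_0<1$ and a measurable choice of unit vectors $e_z$, $z\in\partial\Omega$, such that
\[
\sigma(x):=\frac{\la x-z,e_z\ra}{|x-z|}\le\sigma_0\quad\text{on }\Omega\cap B_h(z).
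\]
On the sphere $|x-z|=1$ we have $|\nabla\sigma|^2=1-\sigma^2$. At the point where $\sigma=-1$ we have $\nabla^2\sigma=I-e_z\otimes e_z$, so $b_{ij}\sigma_{ij}\ge2$ there. By compactness and homogeneity, for large $\Lambda_1$,
\[
b_{ij}\sigma_{ij}+\Lambda_1b(\nabla\sigma,\nabla\sigma)\ge|x-z|^{-2}\quad\text{where }\sigma\le\sigma_0.
\]
Put $m^z=\log|x-z|-\Lambda_2e^{\Lambda_1\sigma}-\Lambda_3|x|^2$. For large $\Lambda_2$ we have $b_{ij}m^z_{ij}\le-|x-z|^{-2}$ on $\Omega\cap B_h(z)$. For large $\Lambda_3$ this holds on all of $\Omega$. Define
\[
m=-\log\int_{\partial\Omega}e^{-nm^z}d\mathcal H^{n-1}(z).
\]
For $p>n-1$, the integral $\int_{\partial\Omega}|x-z|^{-p}d\mathcal H^{n-1}(z)$ is comparable to $d^{n-1-p}$. This gives the first bound. Let $\mathbb E$ denote the average in $z$ with weight $e^{-nm^z(x)}$. Then $\nabla m=n\mathbb E\nabla m^z$, which gives the second bound. The Hessian of $m$ is $n\mathbb E\nabla^2m^z$ minus a covariance matrix. So $b_{ij}m_{ij}\le-n\mathbb E|x-z|^{-2}\le-c_1/d^2$.
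\end{proof}

We can now prove the degenerate Hardy inequality.

\begin{lem}\label{hardy}
There are $\kappa_0,C_2>0$, depending only on $\Omega$ and $N$, such that the following holds. If (\ref{grad}) holds with $\kappa\le\kappa_0$, then every $\varphi\in W^{1,n}_0(\Omega)$ satisfies
\begin{equation}\label{hardyeq}
\int_\Omega|\nabla u|^n\varphi^2\le C_2\kappa^2\int_\Omega|\nabla u|^{n-2}|\nabla\varphi|^2.
\end{equation}
\end{lem}
\begin{proof}
Let $z=\ell-\mu m$ with $0<\mu<1$. By Lemmas \ref{bochner} and \ref{barrier}, and because $J\ge0$,
\begin{align*}\mathcal Lz&\ge J(\nabla\ell,\nabla\ell)-2\mu J(\nabla\ell,\nabla m)+\mu c_1d^{-2}-C\rho^2\\
&\ge(\mu c_1-C\mu^2-C\kappa^2)d^{-2}.
\end{align*}
Fix $\mu$ and then $\kappa_0$ so that $\mathcal Lz\ge2c_2d^{-2}$, with $c_2>0$.

For $0<\alpha\le1$ put $F=(\rho e^m/\kappa)^\alpha$. Since $\rho d\le\kappa$,
\begin{equation}\label{F}
c(\rho d/\kappa)^2\le F\le C.
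\end{equation}
We have $\nabla\log F=\alpha(\nabla z+(1+\mu)\nabla m)$. So the vector field $V=F\rho^{n-2}b\nabla z$ satisfies
\begin{align*}
\dv V&=F\rho^{n-2}\big(\mathcal Lz+\alpha b(\nabla z,\nabla z)+\alpha(1+\mu)b(\nabla m,\nabla z)\big)\\
&\ge F\rho^{n-2}\big((2c_2-C\alpha)d^{-2}+\tfrac\alpha2|\nabla z|^2\big).
\end{align*}
Fix $\alpha$ with $C\alpha\le c_2$.

It remains to cut off the critical set. Let $\chi$ be smooth and non-decreasing, equal to $0$ on $[0,\eta]$ and to $1$ on $[2\eta,\infty)$, with $\chi'\le2/\eta$. Since $\rho$ is continuous, $\chi(\rho)V$ extends smoothly to $\Omega$. Moreover $b(\nabla\ell,\nabla z)\ge-C|\nabla m|^2$, so
\[
\nabla\chi(\rho)\cdot V\ge-C\eta^{n-2}d^{-2}.
\]
Let $\varphi\in C_c^\infty(\Omega)$. We have
\[
2|\varphi V\cdot\nabla\varphi|\le F\rho^{n-2}\big(\tfrac\alpha2|\nabla z|^2\varphi^2+C|\nabla\varphi|^2\big).
\]
Integrating $\dv(\varphi^2\chi(\rho)V)$ therefore gives
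\[
c_2\int_\Omega\chi(\rho)F\rho^{n-2}\frac{\varphi^2}{d^2}\le C\int_\Omega F\rho^{n-2}|\nabla\varphi|^2+C\eta^{n-2}\int_\Omega\frac{\varphi^2}{d^2}.
\]
Let $\eta\to0$ and use (\ref{F}). This proves (\ref{hardyeq}) for smooth $\varphi$. Since $\rho\in L^n$, the right side of (\ref{hardyeq}) is continuous on $W^{1,n}_0$. The general case follows by density and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $w=v-u\in W^{1,n}_0\cap L^\infty$ and $D=\int_\Omega(|\nabla u|+|\nabla v|)^{n-2}|\nabla w|^2$. Integrating (\ref{mono}) along the segment from $\nabla u$ to $\nabla v$ gives
\[
E(v)-E(u)\ge2c(n)D+\int_\Omega S(\nabla u)\cdot\nabla w.
\]
By the equation, (\ref{normal}) and Lemma \ref{hardy},
\[
\Big|\int_\Omega S(\nabla u)\cdot\nabla w\Big|=\Big|\int_\Omega\la Q(u),w\ra\Big|\le C\int_\Omega|\nabla u|^n|w|^2\le CC_2\kappa^2D.
\]
Choose $\eps_0$ so small that $\kappa\le\kappa_0$ and $CC_2\kappa^2\le c(n)$. Then (\ref{convex}) follows.
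\end{proof}

\section{Examples of small energy maps with large image}
The first example is covered by Theorem \ref{thm2}, but by no theorem that assumes a small image or continuous boundary values.

\begin{prop}
If $N$ is connected, there are $n$-harmonic maps $B_1\to N$ with arbitrarily small energy and dense image.
\end{prop}
\begin{proof}
Let $\sigma:[0,\infty)\to N$ be a $1$-Lipschitz curve with dense image, and let $p\in\partial B_1$. The map
\[
u_0(x)=\sigma\big(\eps\log\log(2e/|x-p|)\big)
\]
has energy at most $C(n)\eps^n$. Its trace is continuous away from $p$ and has dense image. Let $u$ minimize the energy among maps with this trace. Then $E(u)\le C(n)\eps^n$, and the closure of the image of $u$ contains the values of the trace.
\end{proof}

The second example shows that $\eps_0$ must depend on the domain, and not only through its classical Hardy constant.

\begin{prop}
Let $\Omega_\eta=B_1\setminus\overline B_\eta$. Then $\int\varphi^2/d^2\le4\int|\nabla\varphi|^2$ for all $\varphi\in C_c^\infty(\Omega_\eta)$. Nevertheless there is a circle of $n$-harmonic maps $\Omega_\eta\to S^2$ with a common trace, for which $E(u)$ and $\sup d|\nabla u|$ tend to zero as $\eta\to0$.
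\end{prop}
\begin{proof}
On each ray put $\psi=r^{(n-1)/2}\varphi$. Then
\[
\int\varphi_r^2r^{n-1}dr=\int\Big(\psi_r^2+\frac{(n-1)(n-3)}{4r^2}\psi^2\Big)dr.
\]
Since $n\ge3$, the first claim follows from Hardy's inequality on an interval.

Let $\sigma:[0,1]\to S^2$ be any meridian from the north pole to the south pole, with constant speed. The map $u(x)=\sigma(\log|x|/\log\eta)$ is $n$-harmonic, as one sees by passing to the cylinder. Its trace does not depend on the meridian. Finally, $E(u)=C(n)|\log\eta|^{1-n}$ and $d|\nabla u|\le\pi/|\log\eta|$.
\end{proof}

\appendix
\section{}
We use the stability of the Hodge decomposition \cite[Theorems 3 and 4]{IS} in the following form. Let $B=B_{1/2}$, $0<\eps\le1/4$, $q=n-\eps$ and $V\in W^{1,q}_0(B,\R^L)$. Then
\begin{equation}\label{hodge}
|\nabla V|^{-\eps}\nabla V=\nabla\phi+H,\qquad\norm H_{L^{q'}}\le C(n,L)\,\eps\norm{\nabla V}_{L^q}^{1-\eps},
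\end{equation}
where $q'=q/(1-\eps)$ and $\phi\in W^{1,q'}_0(B,\R^L)$.

\begin{proof}[Proof of Lemma \ref{decay}]
By Uhlenbeck's theorem \cite{U}, a solution of $\Delta_nv=0$ on $B$ with $\norm{\nabla v}_{L^n}\le2$ satisfies $|\nabla v|\le C(n,L)$ on $B_{1/4}$. Since $\gamma<1$, we can fix $\theta<1/4$ such that $\norm{\nabla v}_{L^n(B_\theta)}\le\frac14\theta^\gamma$ for all such $v$.

Suppose that the lemma fails for this $\theta$. Then there are counterexamples $v_k$ of mean zero, with exponents $q_k=n-\eps_k\to n$ and with $\norm{\Delta_nv_k}_{\mathcal W}\to0$. Along a subsequence, $v_k\to v$ strongly in $L^n$ and weakly in $W^{1,p}$ for every $p<n$. Moreover $\norm{\nabla v}_{L^n}\le2$.

Fix $\eta\in C_c^\infty(B)$ with $\eta\ge0$. Put $V_k=\eta(v_k-v)$ and $F_k=|\nabla V_k|^{-\eps_k}\nabla V_k$. By (\ref{hodge}), $\int S(\nabla v_k)\cdot F_k\to0$. The fields $F_k$ are bounded in $L^n$, and $F_k-\nabla V_k\to0$ in $L^1$. So $F_k\rightharpoonup0$ in $L^n$, and therefore
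\[
\int\big(S(\nabla v_k)-S(\nabla v)\big)\cdot F_k\to0.
\]
The map $\xi\mapsto|\xi|^{-\eps_k}\xi$ is H\"older continuous with exponent $1-\eps_k$ and a uniform constant. Also $(v_k-v)\otimes\nabla\eta\to0$ in $L^n$. Hence we may replace $\nabla V_k$ by $\eta\nabla(v_k-v)$ in this limit. By (\ref{mono}),
\[
\int\eta^{1-\eps_k}|\nabla v_k-\nabla v|^{q_k}\to0.
\]
It follows that $\Delta_nv=0$ and $a_{v_k}(0,\theta)\to\norm{\nabla v}_{L^n(B_\theta)}\le\frac14\theta^\gamma$. This contradicts the choice of $v_k$.
\end{proof}

\end{document}
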